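\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{AN EXACT METHOD TO MIX GRANULAR MATERIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that particles of equal size but different masses $m_i$ do not
segregate if their restitution coefficients make $(1+r_{ij})/(m_i+m_j)$ the
same for all pairs of species. This is an exact property of the Boltzmann and
Enskog equations. It holds at every point and time, for any composition,
container, gravity and vibration. If the gas remains fluidized, a segregated
state becomes perfectly mixed, and a small error in the condition leaves only
a small residue. For two species of different mass, no other choice of sizes
or restitution coefficients keeps every well-mixed dilute state mixed. The
condition requires a mass ratio below two. For other mixtures we show, at
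Navier--Stokes order, that a balance of gravity against thermal diffusion
cannot give a uniform composition in a straight container, and we find in
closed form the curved container in which it does.
\end{abstract}

\section{Introduction}

Many industrial processes need a uniform blend of grains, yet the agitation
used to blend them often sorts them instead. Reviews of mixing and segregation
can be found in Refs.~\cite{ottino,kudrolli}, and the kinetic theory of
agitated mixtures in Ref.~\cite{garzobook}.

In a strongly vibrated container, segregation is driven by gravity
\cite{jenkins}, by temperature gradients, and by differences in inelasticity
\cite{serero}. McNamara and Luding \cite{ml} proposed to make the first two
cancel. In their simulations, the centers of mass of a heavy and a light
species coincided near $m_AgH/T\sim2$, where $m_A$ is the larger mass, $H$ the
height of the container and $T$ the granular temperature. Buoyancy can
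similarly be offset by inelasticity \cite{brito} or, in dense flows, by a
difference in size \cite{tunuguntla,duan}. Kinetic theory gives criteria for
the direction of segregation, most recently for confined dense mixtures
\cite{gonzalez}. In a dilute gas the direction reverses when the partial
temperatures satisfy $T_A/T_B=m_A/m_B$ \cite{brey05,garzo06}. These criteria
hold to first order in the gradients and rest on truncated Sonine expansions.
Mixtures that imitate the temperatures of a single species have been found for
homogeneous states, in a Maxwellian approximation \cite{lasanta}. The exact
result closest to ours concerns a single tracer, whose mass and restitution
coefficient enter its kinetic equation only through one combination
\cite{martin,santos}.

In this paper, we show that this combination can be matched for all species at
once, at finite concentrations. Segregation then vanishes identically, with no
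expansion in gradients and no assumed form of the velocity distribution. We
also prove convergence to the mixed state and a converse. Finally, we return
to the balance proposed in Ref.~\cite{ml} and determine when it can be made to
hold at every height.

The system consists of $N$ smooth disks or spheres ($d=2,3$) of diameter
$\sigma=2a$. There are $N_i=c_iN$ particles of mass $m_i$, and the restitution
coefficients are $0<r_{ij}=r_{ji}\le1$. The walls move in a prescribed way,
conserve particles, and reflect all species by the same rule. By the container
we mean the region accessible to the centers. An example is the \emph{slab} of
Ref.~\cite{ml}, with a vibrating floor, a lid, and periodic sides of width $L$.

When a particle of species $i$ and velocity $v$ hits one of species $j$ and
velocity $w$, lying in the unit direction $e$, its velocity becomes
\begin{equation}
 v'=v-\beta_{ij}\,[(v-w)\cdot e]\,e,\qquad
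 \beta_{ij}=\frac{(1+r_{ij})\,m_j}{m_i+m_j}.
 \label{kick}
\end{equation}
Let $f_i(t,x,v)$ be the distribution functions and $f=\sum_if_i$, with number
densities $n_i$ and $n$. The Enskog equations \cite{gdh} are
\begin{equation}
 (\partial_t+v\cdot\nabla_x+g\cdot\nabla_v)f_i=K_if_i-\nu f_i .
 \label{enskog}
\end{equation}
The collision frequency $\nu$ and the gain operator $K_i$ are defined by
\begin{align}
 \nu&=\sigma^{d-1}\int dw\,de\;\chi\,[(v-w)\cdot e]_+\,f(x+\sigma e,w),
 \nonumber\\
 \int dv\,\psi\,K_iF&=\sigma^{d-1}\sum_j\int dv\,dw\,de\;\chi\,
 [(v-w)\cdot e]_+\,F(x,v)\,f_j(x+\sigma e,w)\,\psi(v'),
 \label{gain}
\end{align}
where $\psi(v)$ is any test function. The pair correlation at contact,
$\chi(t,x,x+\sigma e)$, is the same for all species because the sizes are
equal. The Boltzmann equations follow by setting $\chi=1$ and replacing
$x+\sigma e$ by $x$. We write $\|\cdot\|$ for the $L^1$ norm in $(x,v)$. By a
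solution we mean any nonnegative solution of the time-integrated form of
Eq.~(\ref{enskog}) with finitely many collisions in finite time, that is,
$\int_s^t\|\nu f\|\,dt'<\infty$.

\section{The Mixing Mechanism}

We find that the cause of segregation can be removed altogether. Gravity and
the walls change the velocity of a particle without regard to its mass. Only
collisions distinguish the species, and they do so only through $\beta_{ij}$.
We call a mixture \emph{matched} if
\begin{equation}
 \frac{1+r_{ij}}{m_i+m_j}=\lambda\qquad\hbox{for all }i,j,
 \label{match}
\end{equation}
with a single constant $\lambda$. For two species this reads
\begin{equation}
 \frac{m_A}{m_B}=\frac{1+r_{AA}}{1+r_{BB}},\qquad
 r_{AB}=\frac{r_{AA}+r_{BB}}{2}.
 \label{match2}
\end{equation}
In a matched mixture $\beta_{ij}=\lambda m_j$. The impulse in a collision is
proportional to $m_im_j$, like the force in Newtonian gravitation, so the
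deflection of a particle does not depend on its own mass.

Condition (\ref{match}) is equivalent to $\beta_{ij}=\beta_{jj}$ for all
$i,j$. Indeed, these equalities make $(1+r_{ij})/(m_i+m_j)$ equal to both
$(1+r_{ii})/2m_i$ and $(1+r_{jj})/2m_j$.

We measure the segregation of any two species $A$ and $B$ by
\[
 D(t)=\tfrac12\|F_A-F_B\|,\qquad F_i=f_i/N_i .
\]
This is $1$ for separated species and $0$ when they have the same distribution
of positions and velocities. In a container of height $H$, the heights of the
centers of mass obey $|y_A-y_B|/H\le D$.

\subsection{A mixed state stays mixed}

\begin{theorem}
For a matched mixture, every solution of the Enskog or Boltzmann equations has
the following properties.
\begin{enumerate}
\item[(a)] $D(t)$ never increases.
\item[(b)] If $c^-f\le f_i\le c^+f$ at one time, with constants $c^\pm$, the
same bounds hold at all later times.
\end{enumerate}
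In particular, if $f_i=c_if$ initially, then $n_i/n=c_i$ at every point for
all time.
\end{theorem}

\begin{proof}
We begin with an identity that does not require matching. Fix a solution, so
that $\nu$ and $K_i$ are given and Eq.~(\ref{enskog}) is linear in the
distribution on which they act. Let $S_{st}$ carry a distribution from time
$s$ to time $t$ along free flights, including wall reflections, with the
survival factor $\exp(-\int\nu)$. Put $(Jq)(t)=\int_s^tS_{t't}\,q(t')\,dt'$.
The integrated equation is $F_i=SF_i(s)+JK_iF_i$. For $u,q\ge0$, conservation
of particles gives $\|K_iu\|=\|\nu u\|$ and
\begin{equation}
 \|S_{st}u\|+\int_s^t\|\nu Su\|=\|u\|,\qquad
 \|Jq(t)\|+\int_s^t\|\nu Jq\|=\int_s^t\|q\| .
 \label{balance}
\end{equation}
Consider any sequence $u_l=(JK_A)^lu_0$ with $u_0\ge0$, and let
$b_l=\int_s^t\|\nu u_l\|$, with $b_0<\infty$. By Eq.~(\ref{balance}),
$\|u_l(t)\|=b_{l-1}-b_l$ for $l\ge1$. Hence
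\begin{equation}
 \sum_{l\ge1}\|u_l(t)\|\le b_0 .
 \label{telescope}
\end{equation}
Taking $u_0=Su$ shows that the sum over the number of collisions,
\[
 P_{st}u=\sum_{l\ge0}\big[(JK_A)^lSu\big](t),
\]
defines a positive operator with $\|P_{st}u\|\le\|u\|$. Now write the equation
of any species as
\[
 F_i=SF_i(s)+J(K_i-K_A)F_i+JK_AF_i
\]
and iterate the last term. The remainder $(JK_A)^lF_i$ tends to zero, by
Eq.~(\ref{telescope}) with $u_0=F_i$. Therefore
\begin{equation}
 F_i(t)=P_{st}F_i(s)+\int_s^tP_{t't}\,(K_i-K_A)F_i(t')\,dt' .
 \label{duhamel}
\end{equation}

For a matched mixture, $v'$ in Eq.~(\ref{gain}) depends on $j$ but not on $i$.
All the $K_i$ are then equal, and the integral in Eq.~(\ref{duhamel})
vanishes. Every species, and thus every linear combination of species, is
carried by the same operator $P_{st}$. Its norm bound, applied to $F_A-F_B$,
gives (a). Its positivity, applied to $f_i-c^-f$ and $c^+f-f_i$, gives (b).
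\end{proof}

The proof does not use the form of $f$. The result therefore holds in
convection rolls, in shocks, and in the boundary layer at a vibrating wall.
The mixed state is far from equipartition. Since the velocity distributions
are equal, $T_A/T_B=m_A/m_B$ everywhere, in agreement with the approximate
criterion of Refs.~\cite{brey05,garzo06}.

\subsection{A segregated state becomes mixed}

To show that segregation actually decays, we must exclude a gas that freezes
or leaves part of the container empty. We call a solution \emph{fluidized} if,
after some time, the following bounds hold throughout the container with a
fixed constant $C$ and a fixed positive decreasing function $\mu$.
\begin{itemize}
\item[(F1)] $\int(1+|v|^2)f\,dv\le C$ and $1/C\le\chi\le C$.
\item[(F2)] At each time and place, at least one species has
$f_j\ge\mu(|v|)$ for all $v$.
\end{itemize}
Real materials will not satisfy Eq.~(\ref{match}) exactly. We measure the
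error by $\eta=\max_{i,j}|\beta_{ij}-\beta_{jj}|$, and when $\eta>0$ we also
use
\begin{itemize}
\item[(F3)] $\int(1+|v|^2)\,|\nabla_vf_j|\,dv\le C$ for all $j$.
\end{itemize}
Here we consider the Enskog equations in the slab, or the Boltzmann equations
in the slab or in any convex container that stays in a bounded region. Gravity
is constant, the walls move with bounded speed, and some fixed ball
$\mathcal C$ stays at least $2\sigma$ from them.

\begin{theorem}
\begin{enumerate}
\item[(a)] For every fluidized solution of a matched mixture, $D(t)\to0$. In
particular, every steady or periodic fluidized state has $f_i=c_if$.
\item[(b)] If $\eta\le1/4$ and (F1)--(F3) hold, then
$\limsup_{t\to\infty}D\le\omega(\eta)$, where $\omega(\eta)\to0$ as
$\eta\to0$. The function $\omega$ depends only on $C$, $\mu$, $g$, $\sigma$,
the $N_i$, and the container.
\end{enumerate}
\end{theorem}

\begin{proof}
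We use Doeblin's overlap argument; see Ref.~\cite{canizo} for its use in
linear kinetic equations. Note that all $\beta_{ij}$ lie in $[1/4,5/4]$.

\emph{One collision.} Let $u=v'-v$, so that $e=-u/|u|$ and
$(v-w)\cdot e=|u|/\beta_{ij}$. Since $du=|u|^{d-1}\,d|u|\,de$,
Eq.~(\ref{gain}) gives the transition rate in Carleman's form,
\begin{equation}
 K_i(v\to v+u)=\frac{\sigma^{d-1}\chi}{|u|^{d-2}}\sum_j
 \frac1{\beta_{ij}^2}\,\Phi_j\Big(v\cdot e-\frac{|u|}{\beta_{ij}}\Big).
 \label{carleman}
\end{equation}
Here $\Phi_j(z)$ is the integral of $f_j(x+\sigma e,w)$ over the hyperplane
$w\cdot e=z$. By (F1) and (F2), this rate has a positive lower bound when $v$
and $u$ are bounded, provided that the partner's position lies in the
container. By (F1), $\nu$ is at most a constant times $1+|v|$.

\emph{Two collisions.} Fix $0<\delta<\min(1,\sigma)$. Let $W$ be the set of
states at time $t$ that are at least $\delta$ from the walls and have
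$|v|\le1/\delta$. By (F1), each $F_i$ has mass at most $C_1\delta$ outside
$W$, with $C_1$ independent of $t$ and $\delta$. Choose $\tau$ so short that
in this time neither the walls nor a freely falling particle of initial speed
at most $1/\delta$ can move by $\delta/10$.

Take a starting point in $W$ and a target $(x_*,v_*)$ with $x_*\in\mathcal C$
and $|v_*|\le1$. Consider paths that reach the target at $t+\tau$ after
exactly two collisions, at a time $s_1$ in the first third of the interval and
a time $s_2$ in the last third. The collision points $x_1,x_2$ follow from the
start and the target. The outgoing velocities are
\[
 v_1=\frac{x_2-x_1}{s_2-s_1}-\frac{g\,(s_2-s_1)}2,\qquad
 v_2=v_*-g\,(t+\tau-s_2).
\]
The middle flight stays within $\delta/10$ of the segment $x_1x_2$. By
convexity, the path never meets a wall. All speeds are bounded in terms of
$\delta$, so the survival factor has a positive lower bound. The map
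$(v_1,v_2)\mapsto(x_*,v_*)$ has Jacobian $(s_2-s_1)^d\le\tau^d$.

For the Enskog equations we must also check the partners' positions. The
second lies in the container because $x_2$ is more than $\sigma$ from the
walls. For the first, we aim at a periodic image of $x_2$ at a large fixed
horizontal distance. The first kick is then so nearly horizontal that the
partner is within $\delta/10$ of the height of $x_1$.

Both collision rates are thus bounded below. Integrating over $s_1$ and $s_2$,
we obtain $\epsilon(\delta)\in(0,1)$, independent of $t$, such that
\begin{equation}
 P_{t,t+\tau}\,\phi\ \ge\ \epsilon\,\Pi\int_W\phi\qquad\hbox{for all }\phi\ge0 ,
 \label{doeblin}
\end{equation}
where $\Pi$ is the uniform probability density on
$\mathcal C\times\{|v|\le1\}$.

\emph{Cancellation.} The positive and negative parts of $F_A-F_B$ each have
mass $D$. They are bounded by $F_A$ and $F_B$, respectively, so each has mass
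at least $D-C_1\delta$ in $W$. By Eq.~(\ref{doeblin}), their images under $P$
overlap in a mass of at least $\epsilon(D-C_1\delta)$, which cancels in the
difference. Equation~(\ref{duhamel}) now gives
\begin{equation}
 D(t+\tau)\le(1-\epsilon)D(t)+\epsilon C_1\delta
 +\frac12\int_t^{t+\tau}\|(K_B-K_A)F_B\|\,dt' .
 \label{recursion}
\end{equation}
For a matched mixture the integral is zero. Iteration gives
$\limsup D\le C_1\delta$, and since $\delta$ is arbitrary, (a) follows.

For (b), we differentiate Eq.~(\ref{carleman}) with respect to $\beta$. With
$\rho=|u|$ and $\zeta=\rho/\beta$,
\[
 \int_0^\infty\!d\rho\,\Big|\partial_\beta\Big[\frac{\rho}{\beta^2}\,
 \Phi_j\Big(v\cdot e-\frac\rho\beta\Big)\Big]\Big|
 \le\frac1\beta\int_0^\infty\!d\zeta\,
 \Big[2\zeta\,\Phi_j(v\cdot e-\zeta)+\zeta^2|\Phi_j'(v\cdot e-\zeta)|\Big].
\]
By (F1) and (F3), the right side is at most a constant times $1+|v|^2$. Since
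$|\beta_{Aj}-\beta_{Bj}|\le2\eta$, integration over $e$ and against $F_B$
gives $\|(K_B-K_A)F_B\|\le2C_2\eta$ for a constant $C_2$.
Equation~(\ref{recursion}) then yields (b), with
$\omega(\eta)=\inf_\delta\,[C_1\delta+C_2\eta\,\tau(\delta)/\epsilon(\delta)]$.
\end{proof}

\subsection{The matching condition is necessary}

One might hope that a weaker condition keeps the densities proportional, even
though the velocity distributions differ. One might also hope to compensate a
difference in mass by a difference in size. Neither works for all states. For
this subsection we allow diameters $\sigma_i$, so that $\sigma$ is replaced in
each pair term by $\sigma_{ij}=(\sigma_i+\sigma_j)/2$.

\begin{theorem}
Fix the fractions $c_i>0$ and consider the Boltzmann equations in unbounded
space. Suppose that $n_i=c_in$ persists for every initial state $f_i=c_iF$
with $F\ge0$ smooth and compactly supported. Then all diameters are equal.
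Moreover, the mixture is matched if either
\begin{enumerate}
\item[(i)] it consists of two species of different mass, or
\item[(ii)] no two different subsets of the species have the same total
fraction.
\end{enumerate}
\end{theorem}

\begin{proof}
The idea is that a small expanding cloud converts velocities into positions.
We remove gravity by passing to a falling frame, and start from
$f_i=\varepsilon c_iF$.

For $0\le t\le1$ we use a norm of Lanford's type \cite{lanford},
$\max_i\sup_{t,x,v}\exp[(2-t)m_i|v|^2]\,|f_i|$. Collisions never increase the
kinetic energy. Hence, for distributions of unit norm, the collision terms at
time $s$ are bounded by a constant times $(1+|v|)\exp[-(2-s)m_i|v|^2]$. The
integral $\int_0^t(1+|v|)\exp[-(t-s)m_i|v|^2]\,ds$ is bounded uniformly in
$v$, so the time-integrated collision term is a bounded bilinear map. For
small $\varepsilon$, Picard iteration therefore gives the solution as a
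convergent power series in $\varepsilon$.

Let $\psi(x)$ be continuous with compact support, and let
$F^0(s,x,v)=F(x-sv,v)$. The coefficient of $\varepsilon^2$ in
$\int\psi\,n_i(1,x)\,dx/c_i$ is
\begin{multline*}
 I_i=\int_0^1ds\int dx\,dv\,dw\,de\;[(v-w)\cdot e]_+\,F^0(s,x,v)F^0(s,x,w)\\
 \times\int\Lambda_i(d\beta)\,
 \big[\psi(x+(1-s)v'_\beta)-\psi(x+(1-s)v)\big].
\end{multline*}
Here $v'_\beta=v-\beta[(v-w)\cdot e]e$, and $\Lambda_i$ is the sum of point
masses
\[
 \Lambda_i=\sum_jc_j\,\sigma_{ij}^{d-1}\,\delta_{\beta_{ij}} .
\]
By hypothesis, $I_i$ does not depend on $i$.

Take $F=\ell^{-d}\varphi(x/\ell)G(v)$ with $\varphi$ radial, and substitute
$x=\ell X$, $s=\ell\theta$. By radial symmetry,
\[
 \int_0^\infty d\theta\int dX\,\varphi(X-\theta v)\,\varphi(X-\theta w)
 =\frac{C_\varphi}{|v-w|},\qquad C_\varphi>0 .
\]
As $\ell\to0$, dominated convergence shows that $\ell^{d-1}I_i/C_\varphi$
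tends to
\[
 \int dv\,dw\,G(v)G(w)\int de\,\frac{[(v-w)\cdot e]_+}{|v-w|}
 \int\Lambda_i(d\beta)\,[\psi(v'_\beta)-\psi(v)] .
\]
The factor multiplying $G(v)G(w)$ is bounded and continuous, and it vanishes
at $v=w$. We may thus let $G$ concentrate on two velocities $\pm u\ne0$.
Choosing $\psi(\pm u)=0$, we find that
\begin{equation}
 \int\Lambda_i(d\beta)\int de\,[u\cdot e]_+
 \big[\psi(u-2\beta(u\cdot e)e)+\psi(-u+2\beta(u\cdot e)e)\big]
 \label{shells}
\end{equation}
does not depend on $i$.

For each $\beta$, the inner integral tests $\psi$ against a measure on the two
spheres of radius $\beta|u|$ centered at $\pm(1-\beta)u$. This measure has a
density with respect to surface area, and its total mass does not depend on
$\beta$. Spheres of different radii meet in sets of zero area.
Expression~(\ref{shells}) therefore determines $\Lambda_i$, and all the
$\Lambda_i$ are equal.

The total mass $\sum_jc_j\sigma_{ij}^{d-1}$ increases strictly with
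$\sigma_i$, so the diameters are equal. In case (i), the equality of the
supports reads $\{\beta_{AA},\beta_{AB}\}=\{\beta_{BA},\beta_{BB}\}$. Since
$m_A\ne m_B$, we have $\beta_{AB}\ne\beta_{BA}$. Hence
$\beta_{AB}=\beta_{BB}$ and $\beta_{BA}=\beta_{AA}$. In case (ii), for each
$\beta$ the set $\{j:\beta_{ij}=\beta\}$ has a total fraction independent of
$i$. The set itself is then independent of $i$, so $\beta_{ij}=\beta_{jj}$.
\end{proof}

The criterion $T_A/T_B=m_A/m_B$ places one constraint on the particle
properties, whereas Eq.~(\ref{match2}) places two. Thus that criterion alone
does not exclude segregation.

\subsection{A container for unmatched mixtures}

The particles of Ref.~\cite{ml} have a common restitution coefficient and are
not matched. For them we return to the balance between gravity and thermal
diffusion, using the Navier--Stokes equations of a dilute binary mixture.

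Let the disks slide without friction in a monolayer on a ramp of width $L$,
with the vibrating wall at the bottom and an elastic lid at the top. Let $z$
be the distance from the lid along the ramp, and $h(z)$ the depth below the
lid. The straight vertical container is the case $h=z$. We look for a steady
state without flow that depends only on $z$.

If the composition is uniform, the diffusion flux $j$, heat flux $q$,
dissipation rate $\Gamma$ and pressure $p$ have the forms \cite{gd}
\begin{align*}
 j&=-T^{1/2}\,[a_p(\ln p)'+a_T(\ln T)'], & \Gamma&=\gamma\,n^2T^{3/2},\\
 q&=-T^{3/2}\,[k_p(\ln p)'+k_T(\ln T)'], & p&=nT ,
\end{align*}
where a prime denotes $d/dz$. The coefficients depend only on the composition
and the particle properties. They are therefore constants, and we do not need
to approximate them. With $\bar m=c_Am_A+c_Bm_B$, the steady equations are
\begin{equation}
 j=0,\qquad p'=\bar m\,n\,g\,h',\qquad q'=-\Gamma .
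 \label{steady}
\end{equation}
We define
\[
 \alpha=-\frac{a_T}{a_p},\qquad k=k_T+\alpha k_p,\qquad
 b=\frac2{2\alpha+1},\qquad \kappa^2=\frac{\gamma}{bk},
\]
and assume that $a_p\neq0$ and $\alpha,k,\gamma>0$. The sign of $\alpha$ says
that the same species is drawn to high pressure and to low temperature, as
observed in Ref.~\cite{ml}. In the elastic limit, $kT^{1/2}$ is the ordinary
thermal conductivity. Finally, let $M=\int_0^zn\,dz$.

\begin{theorem}
\begin{enumerate}
\item[(a)] In a straight container, Eqs.~(\ref{steady}) have no solution of
uniform composition, for any gravity and any heat flux at the lid.
\item[(b)] With $g>0$ and no heat flux at the lid, they have such a solution
if and only if the ramp has the shape
\begin{equation}
 z=\frac1{n_1}\int_0^M\cosh^{b(1-\alpha)}(\kappa M')\,dM',\qquad
 h=\frac{\alpha T_1}{\bar mg}\,\big[\cosh^b(\kappa M)-1\big],
 \label{ramp}
\end{equation}
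where $n_1$ and $T_1$ are the density and temperature at the lid. The solution
is $T=T_1\cosh^b(\kappa M)$ and $n=n_1(T/T_1)^{\alpha-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition $j=0$ is equivalent to $p\propto T^\alpha$, that is,
$n=n_1(T/T_1)^{\alpha-1}$. The other two equations then become
\begin{equation}
 \alpha T'=\bar mg\,h',\qquad k\,(T^{1/2}T')'=\gamma\,p^2T^{-1/2}.
 \label{reduced}
\end{equation}
In a straight container, the first makes $T'$ constant. The second then reads
$kT'^2/2=\gamma p^2$, so $p$ is constant. Hence $T'=0$ and $\gamma p^2=0$,
which is impossible. This proves (a).

For (b), we use $M$ as the coordinate, as is done for a single species
\cite{brey01}. With $d/dz=n\,d/dM$ and $n\propto T^{\alpha-1}$, the second of
Eqs.~(\ref{reduced}) becomes
\[
 k\,\frac d{dM}\Big(T^{\alpha-1/2}\,\frac{dT}{dM}\Big)=\gamma\,T^{\alpha+1/2}.
\]
For $U=T^{\alpha+1/2}=T^{1/b}$, this is the linear equation
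$d^2U/dM^2=\kappa^2U$. Zero heat flux at the lid means $dU/dM=0$ at $M=0$, so
$U=U(0)\cosh\kappa M$. Integrating $dz=dM/n$ and the first of
Eqs.~(\ref{reduced}) gives Eq.~(\ref{ramp}). Every step is reversible.
\end{proof}

The length of the ramp fixes $n_1$, and the vibration must be adjusted to give
the required $T_1$. The slope $h'$ is proportional to $n_1T_1/g$, so a long
enough ramp satisfies the geometric constraint $h'\le1$. The ramp is
horizontal at the lid, because the temperature gradient vanishes there and
nothing could oppose gravity.

Let $H$ be the total drop, $\bar T$ the kinetic energy per particle, and
$\xi=\kappa N/L$. Evaluating Eq.~(\ref{ramp}) at $M=N/L$, and using
$\bar T=(L/N)\int T\,dM$, gives the mixing relation
\begin{equation}
 \frac{\bar mgH}{\bar T}=
 \frac{\alpha\,\xi\,(\cosh^b\xi-1)}{\int_0^\xi\cosh^bs\,ds}.
 \label{relation}
\end{equation}

A rough estimate connects this with Ref.~\cite{ml}. For elastic hard spheres,
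the classical thermal diffusion factors \cite{chapman} give $\alpha=1/2$ in
the Lorentz limit and, in the first approximation, $\alpha=105/236$ for nearly
equal masses. We therefore take $\alpha=1/2$, for which the right side of
Eq.~(\ref{relation}) is $(\xi/2)\tanh(\xi/2)$. We also borrow the value
$\gamma/k=\pi(1-r^2)\sigma^2/2$ for identical, nearly elastic disks. For
$N=150$, $L=50a$ and $m_A/\bar m=3/2$, we obtain $m_AgH/\bar T\approx1.5$ at
$r=0.95$ and $0.4$ at $r=0.99$. The first number is close to the value $2$
found in the straight container. The second suggests why $r=0.99$ was an
exception there: the required gravity vanishes with the dissipation.

\section{Discussion and Conclusion}

The two methods work in different ways. On the ramp, two segregation fluxes
cancel at each height, and the driving must be tuned. In a matched mixture
there is nothing to cancel. Theorem~1 therefore avoids the three difficulties
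raised in Ref.~\cite{ml}: it needs no adjustment of height or temperature, it
allows side walls, and it places no limit on the amount of material as long as
the Enskog description applies. It also covers any number of species.

Theorem~1 extends to spinning particles whose moments of inertia are
proportional to their masses. It suffices that all pairs share one Coulomb
friction coefficient, and that the tangential restitution coefficients also
obey a relation of the form (\ref{match}). Both the sliding and the sticking
impulse are then $m_im_j$ times a function independent of species. The $K_i$
again coincide, and the proof is unchanged.

To apply the method, one would make the lighter species the more dissipative
one, for example with a coating. A mass ratio of $1.2$ is matched by
$r_{AA}=0.98$, $r_{BB}=0.65$ and $r_{AB}=0.815$. The main disadvantage is that
Eq.~(\ref{match2}) requires $m_A/m_B<2$. By Theorem~3, no choice of sizes or
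restitution coefficients avoids this bound, and for larger ratios one must
turn to a balance such as that of Theorem~4.

The results have other limits. Theorems~1--3 are exact statements about
kinetic equations that neglect velocity correlations before collisions, and
such correlations could cause some segregation in dense beds. In Theorem~2,
fluidization is an assumption on the solution. Theorem~3 concerns all
well-mixed initial states, and does not rule out a particular mixed state of
an unmatched mixture. Theorem~4 neglects the kinetic boundary layers and does
not address stability against convection. We have not tested these predictions
by simulation or experiment.

\begin{thebibliography}{99}
\bibitem{ottino} J. M. Ottino and D. V. Khakhar, Annu. Rev. Fluid Mech.
{\bf 32}, 55 (2000).
\bibitem{kudrolli} A. Kudrolli, Rep. Prog. Phys. {\bf 67}, 209 (2004).
\bibitem{garzobook} V. Garz\'o, {\it Granular Gaseous Flows} (Springer, Cham,
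2019).
\bibitem{jenkins} J. T. Jenkins and D. K. Yoon, Phys. Rev. Lett. {\bf 88},
194301 (2002).
\bibitem{serero} D. Serero, I. Goldhirsch, S. H. Noskowicz, and M.-L. Tan,
J. Fluid Mech. {\bf 554}, 237 (2006).
\bibitem{ml} S. McNamara and S. Luding, {\it A simple method to mix granular
materials}, arXiv:cond-mat/9910084 (1999).
\bibitem{brito} R. Brito, H. Enr\'{\i}quez, S. Godoy, and R. Soto, Phys. Rev.
E {\bf 77}, 061301 (2008); R. Brito and R. Soto, Eur. Phys. J. Special Topics
{\bf 179}, 207 (2009).
\bibitem{tunuguntla} D. R. Tunuguntla and A. R. Thornton, EPJ Web Conf.
{\bf 140}, 03079 (2017).
\bibitem{duan} Y. Duan {\it et al.}, EPJ Web Conf. {\bf 249}, 03011 (2021).
\bibitem{gonzalez} D. Gonz\'alez M\'endez and V. Garz\'o, arXiv:2601.04026
(2026).
\bibitem{brey05} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev.
Lett. {\bf 95}, 098001 (2005); Phys. Rev. E {\bf 73}, 031301 (2006).
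\bibitem{garzo06} V. Garz\'o, Europhys. Lett. {\bf 75}, 521 (2006); New J.
Phys. {\bf 13}, 055020 (2011).
\bibitem{lasanta} A. Lasanta, F. Vega Reyes, V. Garz\'o, and A. Santos, Phys.
Fluids {\bf 31}, 063306 (2019).
\bibitem{martin} Ph. A. Martin and J. Piasecki, Europhys. Lett. {\bf 46}, 613
(1999).
\bibitem{santos} A. Santos and J. W. Dufty, Phys. Rev. Lett. {\bf 97}, 058001
(2006).
\bibitem{gdh} V. Garz\'o, J. W. Dufty, and C. M. Hrenya, Phys. Rev. E
{\bf 76}, 031303 (2007).
\bibitem{canizo} J. A. Ca\~nizo, C. Cao, J. Evans, and H. Yolda\c{s}, Kinet.
Relat. Models {\bf 13}, 97 (2020).
\bibitem{lanford} O. E. Lanford III, in {\it Dynamical Systems, Theory and
Applications}, Lecture Notes in Physics {\bf 38} (Springer, Berlin, 1975),
p.~1.
\bibitem{gd} V. Garz\'o and J. W. Dufty, Phys. Fluids {\bf 14}, 1476 (2002).
\bibitem{brey01} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E
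{\bf 63}, 061305 (2001).
\bibitem{chapman} S. Chapman and T. G. Cowling, {\it The Mathematical Theory
of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, Cambridge, 1970).
\end{thebibliography}

\end{document}
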